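\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\calclayout
\swapnumbers

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Sy}{Sy}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\bb}{\mathbb}
\newcommand{\cc}{\mathcal}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title[Milnor's conjecture for $\GL_n(\bb R)$]{Milnor's conjecture for real general linear groups\\ beyond the stable range}
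\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milnor conjectured that making a Lie group discrete does not change the homology of its classifying space with finite coefficients. We prove this for $\GL_n(\bb R)$ in degrees at most $n+2$, and for coefficients of odd order also in degrees at most $(7n+2)/4$. At the prime $2$ we show that the discrete groups $\GL_n(\bb R)$ satisfy secondary homological stability with the optimal slope $2$. The proofs apply Segal's construction to the groupoid of real vector spaces, and rest on a duplication formula in the first homology of the tensor square of the Steinberg module.
\end{abstract}

\maketitle

\section{Introduction}

Let $G^{\tp}$ be a Lie group with finitely many components and let $G$ be the underlying discrete group. Milnor \cite{Mi} proved that
\begin{equation}\label{eq:milnor}
H_d(BG;\bb Z/m)\longrightarrow H_d(BG^{\tp};\bb Z/m)
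\end{equation}
is surjective for all $d$ and $m$, and conjectured that it is bijective. Suslin \cite{Su2} proved the conjecture for the infinite general linear groups over $\bb R$ and $\bb C$. By homological stability \cite{Su1}, it therefore holds for $G_n=\GL_n(\bb R)$ in degrees $d\leq n$. The case of $\SL_2(\bb R)$ in degree $3$ goes back to Parry and Sah \cite{PS}. For odd $m$, the stability theorem of Galatius, Kupers and Randal-Williams \cite[\S1.3]{GKRW} extends the range for $G_n$ to $d\leq 3n/2$.

For even $m$, no improvement of the stability range is possible, because the Stiefel--Whitney class $w_{n+1}$ vanishes on $G_n$ but not on $G_{n+1}$. Our first result goes past this bound.

\begin{thm}\label{thm:milnor}
For $G=\GL_n(\bb R)$ and every $m\geq1$, the map \eqref{eq:milnor} is an isomorphism in degrees $d\leq n+2$. If $m$ is odd, it is also an isomorphism in degrees $d\leq(7n+2)/4$.
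\end{thm}

In particular, the conjecture holds for $\GL_2(\bb R)$ in degree $4$. The conjecture in all degrees is not proved here.

At the prime $2$, the substitute for stability is a stability theorem for the relative groups. Block sum with the class $\rho\in H_1(G_1;\bb F_2)$ of $-1$ defines a map
\begin{equation}\label{eq:rho}
\rho\colon H_{d-1}(G_{n-1},G_{n-2};\bb F_2)\longrightarrow H_d(G_n,G_{n-1};\bb F_2),\qquad n\geq2.
\end{equation}
For $d=n$ this is multiplication by $\{-1\}$ on $K^M_*(\bb R)/2$, by \cite{Su1}. We determine the first degree in which it fails to be surjective.

\begin{thm}\label{thm:secondary}
The map \eqref{eq:rho} is bijective for $d\leq 2n-2$ and surjective for $d=2n-1$. It is not surjective for $d=2n$.
\end{thm}

At odd primes we improve ordinary stability.

\begin{thm}\label{thm:odd}
If $\ell$ is an odd prime, then $H_d(G_n,G_{n-1};\bb F_\ell)=0$ for $d<7n/4$.
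\end{thm}

\subsection*{Guide to the paper.}
Evaluating the $\Gamma$-space of vector spaces on $S^2$ leads to the homology of $G_n$ with coefficients in $\St\otimes\St$. In \S\ref{sec:st} we give a normal form for the elements of this module. In \S\ref{sec:cor} we use it to study the first homology group. The main step is Theorem~\ref{thm:two}, which says that modulo $2$ this group consists of products when $n\geq2$. The three theorems above are proved in \S\ref{sec:segal}, and \S\ref{sec:further} contains some consequences.

\subsection*{Notation.}
The following symbols keep their meaning throughout.
\medskip

\begin{tabular}{l|l}
$k$ & the field $\bb F_\ell$, for a prime $\ell$\\
$G_n$ & the discrete group $\GL_n(\bb R)$\\
$\St(V)$ & the integral Steinberg module of a vector space $V$\\
$e=[e_1,\dots,e_n]$, $\one$ & the standard basis, the vector $(1,\dots,1)$\\
$\sh$, $\rev$ & shuffle product and reversal of words\\
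$\cc T(X)$ & the shuffle ring over $\bb Z$ on the alphabet $X$
\end{tabular}

\subsection*{Relations to other works.}
The use of $\St\otimes\St$ to study stability is due to Galatius, Kupers and Randal-Williams \cite{GKRW}. Lemma~\ref{lem:double} is a case of their results, and the notion of secondary stability comes from \cite{GKRW2}. The description of $\St\otimes\St$ by words is part of the Koszul duality in \cite{MPW}. The generators we use, with their shuffle and duality properties, were found by Charlton, Radchenko and Rudenko \cite{CRR}.

Kupers, Rudenko and Sierra \cite{KRS} present the rational analogue of our group $D_n$ by correlators, subject to relations that include the shuffle and decomposition relations; see also \cite{Ao}. Lemma~\ref{lem:universal} adapts this construction to finite coefficients, and the use of duality to separate weights also comes from their work. We reprove the statements we need because we cannot allow denominators. Deducing divisibility from a distribution relation goes back to Dupont and Sah \cite{DS}, who treated weight two over algebraically closed fields. Proofs of Milnor's conjecture for large classes of groups have been announced \cite{Mo,Am}. Like \cite{GKRW}, we regard the conjecture as open, and we do not use these announcements.

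\section{The tensor square of the Steinberg module}\label{sec:st}

Let $V$ be a vector space of dimension $n$ over a field $F$. Let $\cc F(V)$ be the free abelian group on the ordered bases $[v_1,\dots,v_n]$ of $V$. Let $\cc B(V)$ be the free abelian group on the ordered decompositions $[P_1|\cdots|P_n]$ of $V$ into lines. Both groups are $\bb Z$ if $V=0$. For $V=U\oplus W$ we have shuffle products $\cc F(U)\otimes\cc F(W)\to\cc F(V)$ and $\cc B(U)\otimes\cc B(W)\to\cc B(V)$.

For lines $P\neq Q$, put
$$
\partial(P,Q)=(P)-(Q)\in\bigoplus_{\text{planes }\Pi}\bb Z[\text{lines in }\Pi],
$$
placed in the summand $\Pi=P+Q$, and put $\partial(P,P)=0$. This pairing is alternating. Let $\partial_i$ apply it to the letters in positions $i,i+1$ of a word, and define
$$
M(V)=\bigcap_i\ker\partial_i\subset\cc B(V).
$$
These subgroups are stable under reversal. They are also stable under $\sh$, since in $\partial_i(\beta\sh\beta')$ the terms that pair a letter of $\beta$ with a letter of $\beta'$ cancel in pairs.

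For a decomposition $V=P\oplus W$ with $P$ a line, define $\Delta_{P,W}\colon M(V)\to M(W)$ by keeping the words that start with $P$ and continue in $W$, and deleting their first letter.

We regard $\St(V)$ as the group of finitely supported integer valued functions on complete flags whose sum is zero whenever one member of the flag varies and the others are fixed. Define $s\colon\St(V)\otimes\St(V)\to\cc B(V)$ by letting the coefficient of $[P_1|\cdots|P_n]$ in $s(a\otimes b)$ be
$$
a(P_1\subset P_1+P_2\subset\cdots)\cdot b(P_n\subset P_n+P_{n-1}\subset\cdots).
$$

\begin{lem}\label{lem:steinberg}
The map $s$ is an isomorphism onto $M(V)$. For every hyperplane $H\subset V$, the map
$$
\Delta_H=(\Delta_{P,W})\colon M(V)\longrightarrow\bigoplus_{V=P\oplus W,\ P\not\subset H}M(W)
$$
is an isomorphism.
\end{lem}

\begin{proof}
Fix all the letters of a word except two adjacent ones $P,Q$, and fix the plane $P+Q$. The coefficient in $s(a\otimes b)$ then has the form $f(P)g(Q)$, where $\sum f=\sum g=0$. Hence $\sum f(P)g(Q)((P)-(Q))=0$, and $s$ takes values in $M(V)$.

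Suppose that $\beta\neq0$ lies in the kernel of $\Delta_H$. Choose a word of $\beta$ in which a letter $P\not\subset H$ occurs as early as possible, say in position $i+1\geq2$. The preceding letter is $Q=\Pi\cap H$, where $\Pi=P+Q$. In $\partial_i\beta$, consider the coefficient of $(P)$ in the summand $\Pi$, with the other letters as in our word. By the minimality of $i$, no other word contributes to it. This contradicts $\partial_i\beta=0$. Thus $\Delta_H$ is injective.

By the Solomon--Tits theorem \cite[\S4.12]{AB}, restriction identifies $\St(V)$ with the finitely supported functions on the flags opposite to a given flag. Taking the given flag to contain $H$, or a line $P$, we obtain isomorphisms
$$
\St(V)\cong\bigoplus_{P\not\subset H}\St(V/P),\qquad
\St(V)\cong\bigoplus_{V=P\oplus W}\St(W).
$$
Apply the first to the first tensor factor, and then the second to the second factor. This identifies $\Delta_Hs$ with the direct sum of the maps $s$ for the spaces $W\cong V/P$. By induction $\Delta_Hs$ is bijective. Since $\Delta_H$ is injective, both claims follow.
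\end{proof}

The usual product $\St(U)\otimes\St(W)\to\St(U\oplus W)$ is the signed sum of all shuffles of two flags. If two opposite flags are shuffles of flags in $U$ and in $W$, then each of the associated lines $P_i$ lies in $U$ or in $W$. It follows that $s$ takes the product on $\St\otimes\St$ to $\sh$, up to a sign that depends only on the dimensions.

We next describe generators. Take letters $\omega_{ij}=\omega_{ji}$ for distinct integers $i,j\geq0$. For a set $J=\{j_1<\dots<j_m\}$ of positive integers, define $\mathbf S_\emptyset=1$ and
\begin{equation}\label{eq:S}
\mathbf S_J=\sum_{r=1}^m(\omega_{j_{r-1}j_r}-\omega_{j_rj_{r+1}})\,\mathbf S_{J\smallsetminus j_r}.
\end{equation}
Here $j_0=0$, the term $\omega_{j_mj_{m+1}}$ is omitted, and the product is concatenation. Write
$$
\mathbf S=\mathbf S_{\{1,\dots,n\}}=\sum_wn_w\,w_1\cdots w_n.
$$
Given a basis $[v]=[v_1,\dots,v_n]$, put $v_0=0$ and substitute $\pm(v_i-v_j)$ for $\omega_{ij}$. By induction on \eqref{eq:S} we have:
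\begin{enumerate}
\item[(a)] every word of $\mathbf S$ becomes a basis, and so contains a letter $\omega_{0j}$;
\item[(b)] $\sum_wn_w=1$;
\item[(c)] the only word made entirely of letters $\omega_{0j}$ is $\omega_{01}\cdots\omega_{0n}$, and its coefficient is $1$.
\end{enumerate}
Passing from vectors to lines gives an element $S[v]\in\cc B(V)$. An \emph{Arnold element} is an expression $\omega_{ab}\wedge\omega_{bc}+\omega_{bc}\wedge\omega_{ca}+\omega_{ca}\wedge\omega_{ab}$.

\begin{lem}\label{lem:arnold}
An alternating pairing that kills the Arnold elements kills $\mathbf S$ when it is applied in two adjacent positions. The map $S\colon\cc F(V)\to\cc B(V)$ takes values in $M(V)$ and preserves shuffle products.
\end{lem}

\begin{proof}
By \eqref{eq:S} it suffices to treat the first two positions. Expand twice and take the exterior product of the first two letters. If $b,c$ are not adjacent in $J$, the two contributions to the coefficient of $\mathbf S_{J\smallsetminus\{b,c\}}$ cancel. If $a<b<c<d$ are consecutive in $J\cup\{0\}$, the coefficient is
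\begin{multline*}
(\omega_{ab}-\omega_{bc})\wedge(\omega_{ac}-\omega_{cd})+(\omega_{bc}-\omega_{cd})\wedge(\omega_{ab}-\omega_{bd})\\
=(\omega_{ab}\wedge\omega_{ac}+\omega_{ac}\wedge\omega_{bc}+\omega_{bc}\wedge\omega_{ab})
+(\omega_{bc}\wedge\omega_{cd}+\omega_{cd}\wedge\omega_{bd}+\omega_{bd}\wedge\omega_{bc}).
\end{multline*}
If $c=\max J$, only the first bracket occurs. This proves the first claim. It applies to $\partial$, so $S[v]\in M(V)$.

If a linear form $h$ with kernel $H$ equals $1$ on every $v_i$, then
\begin{equation}\label{eq:Delta}
\Delta_HS[v]=S[v_2,\dots,v_n],\quad\text{in the summand with }P=\langle v_1\rangle.
\end{equation}
Given bases $u$ of $U$ and $w$ of $W$, choose $h$ equal to $1$ on all their members. By \eqref{eq:Delta} and induction, $S(u\sh w)$ and $Su\sh Sw$ have the same image under $\Delta_H$. So they are equal.
\end{proof}

Let $h\neq0$ be a linear form with kernel $H$. Let $\cc F_h(U)\subset\cc F(U)$ be spanned by the bases all of whose members have $h=1$. Define $\pi_h\colon\cc B(V)\to\cc F_h(V)$ by deleting the words that have a letter in $H$, and replacing each remaining letter by its vector with $h=1$. Put $\theta_h=\pi_hS$. Both $\pi_h$ and $\theta_h$ preserve shuffle products, if we take them to be zero on a nonzero space on which $h$ vanishes.

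\begin{lem}[Normal form]\label{lem:normal}
The map
$$
\nu\colon\bigoplus_{V=U\oplus W,\ W\subset H}\cc F_h(U)\otimes M(W)\longrightarrow M(V),\qquad u\otimes\beta\longmapsto Su\sh\beta,
$$
is an isomorphism. The component of $\nu^{-1}(\beta)$ with $W=0$ is $\pi_h\beta$, and the other components vanish if no letter of $\beta$ lies in $H$. In particular, $S\colon\cc F(V)\to M(V)$ is surjective.
\end{lem}

\begin{proof}
By \eqref{eq:Delta}, $\Delta_H(S[u_1,\dots,u_r]\sh\beta)$ equals $S[u_2,\dots,u_r]\sh\beta$, in the summand with $P=\langle u_1\rangle$. So $\Delta_H\nu$ is a direct sum over the decompositions $V=P\oplus W'$ with $P\not\subset H$. The summand is the identity of $M(H)$ if $W'=H$, and it is the map $\nu$ for $W'$ otherwise. By induction $\nu$ is bijective.

This also shows that the coefficient of $[u_1,\dots,u_r]$ in $\nu^{-1}(\beta)$ is obtained by keeping the words that start with $\langle u_1\rangle,\dots,\langle u_r\rangle$ and continue in $W$, and deleting these $r$ letters. The assertions about components follow. Surjectivity of $S$ follows by induction from Lemma~\ref{lem:arnold}.
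\end{proof}

Finally, let $\delta\colon\cc B(V)\to\cc B(V^*)$ take a decomposition to the dual decomposition, in the same order. Define $\delta\colon\cc F(V)\to\cc F(V^*)$ by
$$
\delta[v_1,\dots,v_n]=[t_n,\dots,t_1],\qquad t_i=v_i^*+\dots+v_n^*.
$$

\begin{lem}\label{lem:dual}
We have $\delta S=S\delta$.
\end{lem}

\begin{proof}
Let $q_j$ be $\delta[v]$ with $t_j$ omitted. It is a basis of the annihilator of $v_j-v_{j-1}$. For $j=i$ and for $j=i+1$, its restriction to $\ker v_i^*$ is $\delta[v_1,\dots,\widehat{v_i},\dots,v_n]$. By \eqref{eq:S} and induction,
$$
\delta S[v]=\sum_i\langle v_i^*\rangle\,(Sq_i-Sq_{i+1})=\sum_j(\langle v_j^*\rangle-\langle v_{j-1}^*\rangle)\,Sq_j,
$$
where terms with an index outside $\{1,\dots,n\}$ are omitted. Since $v_j^*=t_j-t_{j+1}$ with $t_{n+1}=0$, the last sum is the recursion \eqref{eq:S} for $S\delta[v]$.
\end{proof}

\section{Correlator functions and the duplication formula}\label{sec:cor}

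Let $K(V)$ be the kernel of $S\colon\cc F(V)\to M(V)$. The module $\cc F(V)$ is free of rank one over $\bb Z[\GL(V)]$. The sum of coefficients $\varepsilon\colon M(V)\to\bb Z$ is invariant and takes the value $1$ on each $S[v]$. Since $M(V)$ is torsion free, we obtain
\begin{equation}\label{eq:H0H1}
\begin{aligned}
\varepsilon\colon H_0(\GL(V);M(V)\otimes k)&\cong k,\\
\cc P_n:=H_1(\GL(V);M(V)\otimes k)&\cong(K(V)\otimes k)_{\GL(V)}.
\end{aligned}
\end{equation}
Let $D_n$ be the quotient of $\cc P_n$ by the classes of $K(U)\sh\cc F(W)$, for all decompositions $V=U\oplus W$ with $U,W\neq0$. These classes span the products of an $H_1$ and an $H_0$ of smaller rank. Note that $D_1=\cc P_1=F^\times\otimes k$.

We view $x\in F^n$ as the linear form with $x(e_i)=x_i$. For $x,y\in F^n$ put
$$
\Theta(x,y)=\sum_wn_w\Bigl(\frac{x(w_1)}{y(w_1)},\dots,\frac{x(w_n)}{y(w_n)}\Bigr)\in\cc T(F),
$$
summing over the words with all $y(w_i)\neq0$. This is the result of evaluating $x$ on the bases in $\theta_ye$. As $\theta_y$ preserves shuffles, $\Theta$ extends to a ring homomorphism $\cc T(F\times F)\to\cc T(F)$.

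\begin{dfn}
A \emph{correlator function} of weight $n$ on $F$ is a function $c$ from $F^n$ to an abelian group, extended linearly to the degree $n$ part of $\cc T(F)$, such that $c(0)=0$ and:
\begin{enumerate}
\item[(C1)] $c$ kills the shuffle product of any two nonempty words;
\item[(C2)] $c(x)-c(y)=c(\Theta(x,y))$ for all nonzero $x,y\in F^n$.
\end{enumerate}
\end{dfn}

The antipode identity in the shuffle ring and (C1) give $c(\rev x)=(-1)^{n+1}c(x)$.

\begin{lem}\label{lem:universal}
There is a correlator function $c\colon F^n\to D_n$ with the following property. For each nonzero $h\in V^*$, the homomorphism
$$
r_h\colon\cc F(V)\longrightarrow D_n,\qquad[v]\longmapsto c(h(v_1),\dots,h(v_n)),
$$
restricts to the natural projection on $K(V)$. In particular, the values of $c$ generate $D_n$. If the $x_i$ are distinct and nonzero, then $c(x)$ is the class of $e-\theta_xe\in K(F^n)$.
\end{lem}

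\begin{proof}
Call an element of $\cc F(V)$ \emph{normal} for $h$ if it lies in the sum of the groups $\cc F_h(U)\sh\cc F(W)$ with $W\subset\ker h$. Given $a\in\cc F(V)$, Lemma~\ref{lem:normal} provides a normal element $b$ with $a-b\in K(V)$. By the same lemma, $b$ is unique modulo the groups $\cc F_h(U)\sh K(W)$. So $r_h(a)=[a-b]\in D_n$ is well defined and additive, and it is the projection on $K(V)$. The construction is natural in the pair $(V,h)$. Hence $r_h$ has the stated form, with $c(x)=r_x(e)$ for $x\neq0$ and $c(0)=0$.

Let $a',a''$ be bases of complementary nonzero subspaces, with normal forms $b',b''$. On a subspace where $h$ vanishes, we regard every element as normal. Then $b'\sh b''$ is normal, and
$$
a'\sh a''-b'\sh b''=(a'-b')\sh a''+b'\sh(a''-b'')
$$
has class zero in $D_n$. This proves (C1).

A normal form $b$ of $e$ for $y$ is $\theta_ye$ plus a sum of products. Therefore $c(y)=[e-b]=r_x(e-b)=c(x)-c(\Theta(x,y))$, which is (C2). The last assertion follows from Lemma~\ref{lem:normal}.
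\end{proof}

We call $x\in\bb R^n$ \emph{generic} if its entries are algebraically independent over $\bb Q$.

\begin{lem}\label{lem:constant}
A correlator function on $\bb R$ that is constant on generic points is zero.
\end{lem}

\begin{proof}
Let $c_0$ be the constant. Given $y\neq0$, choose $x$ algebraically independent over $\bb Q(y)$. By (a), all words of $\Theta(x,y)$ are generic. If $y$ is generic, then (C2) and (b) give $c_0-c_0=c_0$. So $c_0=0$, and (C2) gives $c(y)=0$ for every $y$.
\end{proof}

To recognize the duplication formula, we use the symbol of a polylogarithm. The next two lemmas construct it in the form we need. For a rational vector space $A$, let $Q^n(A)$ be the quotient of $A^{\otimes n}$ by shuffle products. By Ree's theorem \cite[Theorem 3.1]{Re}, if $A$ has finite dimension, a tensor vanishes in $Q^n(A)$ exactly when it annihilates all Lie polynomials on $A^*$.

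Let $E$ be a field and let $f\mapsto\{f\}$ be a homomorphism $E^\times\to A$. Put $\widehat A=A\oplus\bigoplus_{a\in E}\bb Q\xi_a$. Let $Y_a\in\widehat A^*$ be the coefficient of $\xi_a$. Let $\spe_a\colon\widehat A\to A$ be the retraction with $\spe_a\xi_a=0$ and $\spe_a\xi_b=\{a-b\}$ for $b\neq a$.

\begin{lem}\label{lem:rigid}
Suppose that $\beta\in\widehat A^{\otimes n}$ is killed by each pairing $Y_a\wedge\spe_a$ in any two adjacent positions, and that $\beta$ vanishes in $Q^n(\widehat A/A)$. Let $\beta_0\in A^{\otimes n}$ be obtained by setting all $\xi_a$ equal to zero. Then $\beta=\beta_0$ in $Q^n(\widehat A)$.
\end{lem}

\begin{proof}
We may restrict to finitely many $a$, and to a finite dimensional subspace of $A$ that contains all the elements involved, including the $\{a-b\}$. Regard $\beta$ as a linear form on the free associative algebra on $A^*$ and the $Y_a$. It kills the two-sided ideal generated by
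$$
\Bigl[Y_a,\ X+\sum_{b\neq a}X(\{a-b\})Y_b\Bigr],\qquad X\in A^*.
$$
Modulo these relations, the Lie subalgebra generated by the $Y_a$ is a Lie ideal. By the second hypothesis, $\beta$ kills this subalgebra. So $\beta$ kills every Lie monomial that involves some $Y_a$, and $\beta-\beta_0$ kills all Lie monomials.
\end{proof}

\begin{lem}\label{lem:symbol}
Let $F$ be infinite, $E=F(t)$ and $A=(E^\times/F^\times)\otimes\bb Q$. There is a function $\Sy\colon E^n\to Q^n(A)$ that satisfies \textup{(C2)} over $E$, vanishes on $F^n$, and has
$$
\Sy(f-b_1,\dots,f-b_n)=\{f-b_1\}\otimes\dots\otimes\{f-b_n\}
$$
for all $f\in E\smallsetminus F$ and $b_i\in F$.
\end{lem}

\begin{proof}
Let $V=E^n$ and $b\in\cc F(V)$. Substituting the bases of $b$ into $\mathbf S$ gives a combination of words whose letters are vectors up to sign. Call $z\in V^*$ \emph{regular} for $b$ if it is nonzero on all the vectors $v_i-v_j$, $0\leq i<j\leq n$, coming from these bases. For regular $z$ and any $x\in V^*$, let $\Sy_{x,z}(b)\in Q^n(A)$ be obtained by replacing each letter $w$ by $\{x(w)\}$ if $x(w)\neq0$, and by $\{z(w)\}$ otherwise.

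We claim that $\Sy_{x,z}(b)$ is independent of $x$ and $z$ if $Sb$ is a sum of shuffle products. Define $\beta\in\widehat A^{\otimes n}$ by the substitution
$$
w\longmapsto\{z(w)\}+\xi_{-x(w)/z(w)}.
$$
This is the class of the polynomial $x(w)+sz(w)\in E[s]$, if $\xi_a$ denotes the class of $s-a$. On such classes $Y_a\wedge\spe_a$ is induced by the tame symbol at $s=a$. The tame symbol kills the Arnold elements, by the Steinberg relation. So the first hypothesis of Lemma~\ref{lem:rigid} holds by Lemma~\ref{lem:arnold}. The second holds because $x(w)/z(w)$ depends only on the line through $w$. Applying $\spe_0$ to $\beta=\beta_0$ gives $\Sy_{x,z}(b)=\Sy_{z,z}(b)$. Taking $x$ to be another regular form shows that this value is also independent of $z$.

Now let $a\in\cc F(V)$ and $y\neq0$. By Lemma~\ref{lem:normal}, the claim applies to $b=a-\theta_ya$. Take $z$ regular for $a$ and for $\theta_ya$. By (a), each word arising from $\theta_ya$ has a letter on which $y=\pm1$, so $\Sy_{y,z}(\theta_ya)=0$. Thus $\Sy_{y,z}(a)=\Sy_{y,z}(b)$ has the same value $\Sy_y(a)$ for all $z$ outside finitely many hyperplanes. For $x\neq0$ the claim gives
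$$
\Sy_x(a)-\Sy_x(\theta_ya)=\Sy_y(a).
$$
So $\Sy(x)=\Sy_x(e)$, with $\Sy(0)=0$, satisfies (C2).

We may compute $\Sy$ with $z\in F^n$. Then $\Sy$ clearly vanishes on $F^n$. For $x=(f-b_i)_i$, every letter $\omega_{ij}$ with $i,j>0$ is replaced by zero, and the formula follows from (c).
\end{proof}

\begin{thm}\label{thm:two}
Every correlator function on $\bb R$ of weight $n\geq2$ with values in an $\bb F_2$-vector space is zero. Hence $D_n=0$ for $F=\bb R$, $\ell=2$ and $n\geq2$.
\end{thm}

\begin{proof}
Let $c$ be such a function. We argue by induction on $n$.

\emph{Step 1: homogeneity.} By (C2) and (c), the map $\lambda\mapsto c(\lambda\one)$ is a homomorphism on $\bb R^\times$, so it vanishes on positive numbers. If $n$ is odd, it vanishes identically, because (C1) gives $nc(\lambda\one)=0$. If $n$ is even, choose $y$ with distinct nonzero entries and $\rev y=-y$. By (b) we have $\Theta(-y,y)=(-\one)$, so
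$$
c(-\one)=c(\rev y)-c(y)=0.
$$
In both cases $c(\lambda\one)=0$ for all $\lambda$. By (C2), $c(\lambda y)=c(y)$ for all $y$ and all $\lambda\neq0$.

\emph{Step 2: removing denominators.} We show that $c$ kills every element of $\cc T(\bb R)$ of degree $n$ that is a rational combination of products. Elements $u$ of positive degree have divided powers $\gamma_j(u)=u^{\sh j}/j!$ in $\cc T(\bb R)$. The products of divided powers of distinct Lyndon words form a $\bb Z$-basis, and the Lyndon words are polynomial generators over $\bb Q$ \cite[Theorem 6.1]{Re}. So it suffices to show that $c\circ\gamma_j=0$ for $j\geq2$ dividing $n$.

Modulo products, $\gamma_j$ is additive and kills products. It commutes with the three ring homomorphisms $\cc T(\bb R\times\bb R)\to\cc T(\bb R)$ given by the two projections and by $\Theta$, since these rings are torsion free. Apply (C2) to the words of $\gamma_j\bigl(((x_i,y_i))_i\bigr)$. This shows that $c\circ\gamma_j$ is a correlator function of weight $n/j$. It vanishes by induction if $n/j\geq2$. If $n/j=1$, it vanishes by Step 1, as $\gamma_n(\lambda)=\lambda\one$.

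\emph{Step 3: duplication.} Let $F\subset\bb R$ be a countable subfield that is algebraically closed in $\bb R$, and let $z\in F^n$. We show that $c(z+s\one)$ is independent of $s\in\bb R\smallsetminus F$.

Let $z_r$ be the largest entry of $z$, and write $z_r-z_i=a_i^2$ with $a_i\in F$. Over $E=F(t)$, consider
$$
x=(t^2-a_1^2,\dots,t^2-a_n^2),\qquad y=(t-a_1,\dots,t-a_n).
$$
Each word $x'$ of $\Theta(x,y)$ has entries of the forms $t+a_i$ and $a_i+a_j$, and by (a) at least one is of the first form. Let $y'\in\{0,1\}^n$ be the coefficient of $t$ in $x'$. Then all entries in $\Theta(x',y')$ are monic of degree one. So, modulo the relations (C2) over $E$, we have
\begin{equation}\label{eq:reduce}
x\equiv u_0+L(u),\qquad u_0,u\in\cc T(F),
\end{equation}
where the ring homomorphism $L$ replaces each letter $a$ by $t-a$.

Let $u'\in\cc T(F)$ be the sum of the words $(\pm a_1,\dots,\pm a_n)$ over all $2^n$ choices of signs. Apply Lemma~\ref{lem:symbol} to \eqref{eq:reduce}. Since the elements $\{t-a\}\in A$ are linearly independent, $u-u'$ is a rational combination of products.

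Now embed $E$ in $\bb R$ by $t\mapsto\tau$, for any $\tau\in\bb R\smallsetminus F$. By \eqref{eq:reduce} and Step 2,
$$
c(\tau^2-a_1^2,\dots,\tau^2-a_n^2)=c(u_0)+\sum_{\pm}c(\tau\pm a_1,\dots,\tau\pm a_n).
$$
Since $a_r=0$, the terms of the sum cancel in pairs. Thus $c(z+s\one)=c(u_0)$ for all $s\notin F$ with $s>-\max z$.

Applying this to $-z$ and using Step 1, we see that $c(z+s\one)$ is also constant for $s\notin F$ with $s<-\min z$. The two ranges overlap unless $z$ is a multiple of $\one$, and in that case $c(z+s\one)=0$.

\emph{Step 4: conclusion.} For $x,y\in F^n$ with $y\neq0$, the element $\Theta(x+sy,y)$ is obtained from $\Theta(x,y)$ by adding $s\one$ to each word. By (C2) and Step 3, $c(x+sy)$ is independent of $s\in\bb R\smallsetminus F$. So $c$ takes the same value at two generic points that differ in one coordinate. Any two generic points can be joined by such changes, through a third point that is algebraically independent over both. Lemma~\ref{lem:constant} gives $c=0$. The last assertion follows from Lemma~\ref{lem:universal}.
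\end{proof}

At odd primes we need only the following calculation. By Lemma~\ref{lem:dual}, $\delta$ takes $K(V)$ to $K(V^*)$, so it acts on $\cc P_n$.

\begin{lem}\label{lem:sign}
Let $F=\bb R$, let $\ell$ be odd, and suppose $\cc P_2=0$. Then $\rev\circ\,\delta$ acts by $-1$ on $\cc P_3$.
\end{lem}

\begin{proof}
We have $\cc P_1=\cc P_2=0$, so $\cc P_3=D_3$. The identity
$$
[P|Q|L]-[L|Q|P]=[P]\sh[Q|L]-[Q|P]\sh[L]
$$
shows that $1-\rev$ factors equivariantly through modules induced from $M(\bb R)\otimes M(\bb R^2)$. These have no $H_1$ with coefficients in $k$. Hence $\rev$ acts trivially on $\cc P_3$.

Let $c$ be as in Lemma~\ref{lem:universal} and let $x$ have distinct nonzero entries. Regard $e_1$ as a linear form on $V^*$. Then $\delta c(x)=r_{e_1}(\delta e-\delta\theta_xe)$. If $e_1=p_1v_1+p_2v_2+p_3v_3$, then
$$
r_{e_1}(\delta[v])=c(p_3,\ p_2+p_3,\ p_1+p_2+p_3).
$$
We apply this to the words of
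$$
\mathbf S=(\omega_{01}-\omega_{12})\mathbf S_{23}+(\omega_{12}-\omega_{23})\mathbf S_{13}+\omega_{23}\mathbf S_{12},\qquad
\mathbf S_{ab}=(\omega_{0a}-\omega_{ab})\omega_{0b}+\omega_{ab}\omega_{0a}.
$$
The two contributions of $\mathbf S_{13}$ cancel, since $e_1\in\langle e_1,e_3\rangle$. The others give
\begin{multline*}
r_{e_1}(\delta\theta_xe)=c(0,0,x_1)-c(0,x_2,x_1)+c(x_3,x_2,x_1)-c(x_2,x_2,x_1)\\
+c(0,x_1,x_1)-c(x_2,x_1,x_1)+c(x_1,x_1,x_1).
\end{multline*}
Only the term $c(x_3,x_2,x_1)=c(x)$ involves $x_3$. So, on points with distinct nonzero entries, the correlator function $c'=c+\delta c$ is independent of $x_3$. By reversal it is independent of $x_1$.

The homomorphism $\lambda\mapsto c'(\lambda\one)$ is zero because $\bb R^\times\otimes k=0$. By (C2), $c'$ is therefore invariant under scaling. Hence $c'$ is constant on generic points, and $c'=0$ by Lemma~\ref{lem:constant}. The values of $c$ generate $\cc P_3$, so $\delta=-1$.
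\end{proof}

\section{Segal's construction and homological stability}\label{sec:segal}

From now on $F=\bb R$, and chains and homology have coefficients in $k$. We work in the symmetric monoidal $\infty$-category of complexes over $k$ with an additional grading by \emph{rank} $n\geq0$. Tensor products are derived, and algebras are $E_\infty$-algebras \cite{Lu}. Write $H_{n,d}(X)=H_d(X(n))$.

We say that $X$ is \emph{$(\lambda,j)$-connective} if $H_{n,d}(X)=0$ for $d<\lambda n+j$. The \emph{$j$th line} of $X$ is $\bigoplus_nH_{n,2n+j}(X)$.

All our algebras $A$ have $A(0)=k$. Let $\overline A$ be the part of positive rank and let $BA=k\otimes_Ak$. The functor $B$ is suspension of augmented algebras, so it preserves pushouts. In each rank, $\overline{BA}$ has a finite bar filtration with quotients $\Sigma^p\overline A^{\otimes p}$, $p\geq1$.

Direct sum of vector spaces defines algebras and maps
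$$
R=\bigoplus_nC_*(BG_n)\longrightarrow T=\bigoplus_nC_*(BG_n^{\tp})\longrightarrow N=k[\sigma],
$$
where $\sigma$ has bidegree $(1,0)$. The cofibre $R/\sigma$ of multiplication by $\sigma$ has $H_{n,d}(R/\sigma)=H_d(G_n,G_{n-1})$.

\begin{lem}\label{lem:double}
We have $H_{n,d}(B^2R)\cong H_{d-2n}(G_n;M(\bb R^n)\otimes k)$, and up to sign the product is induced by $\sh$. The homology of $B^2N$ is concentrated on line $0$, and $B^2R\to B^2N$ is an isomorphism on that line.
\end{lem}

\begin{proof}
Put $V=\bb R^n$. The complex $B^2R(n)$ computes the reduced homology of the value at $S^2$ of the rank $n$ quotient of Segal's $\Gamma$-space of vector spaces \cite{Se}. Explicitly, it computes the homology of the pointed homotopy $G_n$-orbits of the bisimplicial set whose $(p,q)$-simplices, other than the base point, are the decompositions
$$
V=\bigoplus_{1\leq i\leq p,\ 1\leq j\leq q}V_{ij}.
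$$
Inner faces merge two rows or two columns. An outer face deletes a row or column if it is zero, and gives the base point otherwise.

Partial sums of rows and of columns define a map to $\cc D(V)\wedge\cc D(V)$. Here $\cc D(V)$ is the analogous pointed simplicial set of filtrations $0=V_0\subset\dots\subset V_p=V$. Any two filtrations have a common splitting, so this map is bijective on orbits. The stabilizer of two filtrations is the semidirect product of $\prod\GL(V_{ij})$ with an iterated extension of real vector spaces, and the latter is $k$-acyclic. Hence the map is a homology isomorphism on homotopy orbits. By the Solomon--Tits theorem, the reduced homology of $\cc D(V)$ is $\St(V)$, in degree $n$. The first assertion now follows from Lemma~\ref{lem:steinberg} and the paragraph after it.

The complex $\overline{BN}$ is $k$ in bidegree $(1,1)$. By the bar filtration, $B^2N(n)$ is $k$ in degree $2n$. It is computed by the bisimplicial set of orbits. That set has dimension $2n$, and its top cells are the relative positions of two complete flags. The image of $\beta\in M(V)$ has coefficient $\varepsilon(\beta)$ on the cell of opposite flags. So the map on line $0$ is nonzero in each rank, and we conclude by \eqref{eq:H0H1}.
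\end{proof}

\begin{lem}\label{lem:C}
The algebra $C=N\otimes_Rk$ is $(2,0)$-connective. The indecomposables of its line $0$ in rank $n\geq1$ are naturally isomorphic to $D_n$.
\end{lem}

\begin{proof}
Let $Y$ be the cofibre of $B^2R\to B^2N$. By Lemma~\ref{lem:double}, $B^2R$ is $(2,0)$-connective and $Y$ is $(2,2)$-connective, with line $2$ equal to $\bigoplus\cc P_n$. We have $\overline{B^2C}\simeq Y\otimes_{B^2R}k$. So $\overline{B^2C}$ is $(2,2)$-connective, with line $2$ equal to $\bigoplus D_n$.

Let $j\geq0$, and let $A$ be an algebra with $\overline{BA}$ being $(2,j+1)$-connective. Then $\overline A$ is $(2,j)$-connective. Indeed, if this holds in ranks less than $n$, the cofibre of $\Sigma A(n)\to BA(n)$ has no homology below degree $2n+j+2$, and the assertion in rank $n$ follows.

Thus $\overline{BC}$ is $(2,1)$-connective and $\overline C$ is $(2,0)$-connective. The bar filtrations now identify line $2$ of $\overline{B^2C}$ with line $1$ of $\overline{BC}$, and the latter with the indecomposables of line $0$ of $C$.
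\end{proof}

\begin{lem}\label{lem:module}
Let $R\to A$ be a map of algebras with fibre $I$, and let $X$ be an $R$-module. Suppose that $\overline{A\otimes_Rk}$ is $(\lambda,1)$-connective and $A\otimes_RX$ is $(\lambda,0)$-connective. Then $X$ and $I\otimes_RX$ are $(\lambda,0)$-connective. The same holds with all statements restricted to ranks below a given bound.
\end{lem}

\begin{proof}
The complex $I\otimes_Rk\simeq\Sigma^{-1}\overline{A\otimes_Rk}$ is $(\lambda,0)$-connective and vanishes in rank $0$. Filtering $X$ by rank gives $(I\otimes_RX)(n)$ a finite filtration with quotients
\begin{equation}\label{eq:filtration}
(I\otimes_Rk)(n-i)\otimes X(i),\qquad 0\leq i<n.
\end{equation}
Both claims follow by induction on $n$ from the fibre sequence $I\otimes_RX\to X\to A\otimes_RX$.
\end{proof}

For $\ell=2$, recall that $H_{*,*}(T)=\bigoplus_nH_*(BO(n))$ is the polynomial ring $k[\alpha_0,\alpha_1,\dots]$ with $\alpha_i$ in bidegree $(1,i)$. The map $R(1)\to T(1)$ is an equivalence, and it takes $\sigma$ and $\rho$ to $\alpha_0$ and $\alpha_1$.

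\begin{lem}\label{lem:CT}
Let $\ell=2$ and $C_T=T\otimes_Rk$. Then $\overline{C_T}$ is $(2,1)$-connective.
\end{lem}

\begin{proof}
Put $C'=N\otimes_Tk\simeq C\otimes_{C_T}k$. The multiplicative K\"unneth spectral sequence for $C'$ starts from
$$
\Tor^{k[\alpha_0,\alpha_1,\dots]}(k[\alpha_0],k).
$$
This is an exterior algebra on generators of bidegrees $(1,i+1)$, $i\geq1$, which are permanent cycles. So $H_{*,*}(C')$ is generated in rank one, $H_{1,2}(C')=k$, and $H_{2,4}(C')=0$.

Since $C(1)\simeq C'(1)$, the map $C\to C'$ is surjective on homology. Lifting a basis gives a map of $C_T$-modules $C_T\otimes H_{*,*}(C')\to C$. It becomes an equivalence after applying $-\otimes_{C_T}k$, so it is an equivalence by induction on rank. Thus
\begin{equation}\label{eq:free}
H_{*,*}(C)\cong H_{*,*}(C_T)\otimes H_{*,*}(C').
\end{equation}

By Lemma~\ref{lem:C} and Theorem~\ref{thm:two}, line $0$ of $C$ is generated by a single class $\zeta\in H_{1,2}(C)$. We claim that $\zeta^2=0$. Consider the symmetric monoidal subgroupoid of vector spaces with automorphism groups $O(1)$ in rank one, $\mu_{2^\infty}\rtimes\bb Z/2\subset O(2)$ in rank two, and $G_n$ in ranks $n\geq3$. Let $R'$ be its chain algebra. Since $B\mu_{2^\infty}\to BS^1$ is a mod $2$ homology equivalence, $R'\to T$ is an equivalence in ranks at most two. The same is then true of the composite
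$$
N\otimes_{R'}k\longrightarrow C\longrightarrow C'.
$$
So $\zeta$ lifts to an algebra with $H_{2,4}=0$, which proves the claim.

Hence $C$ is $(2,0)$-connective and its line $0$ has total dimension at most two. Line $0$ of $C'$ already has dimension two. The lemma follows from \eqref{eq:free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:secondary}]
Let $\ell=2$ and $X=R/(\sigma,\rho)=R/\sigma\otimes_RR/\rho$. The homology of $T\otimes_RX$ is $k[\alpha_2,\alpha_3,\dots]$, which is $(2,0)$-connective. Let $I$ be the fibre of $R\to T$. By Lemmas~\ref{lem:module} and~\ref{lem:CT},
\begin{equation}\label{eq:slope}
R/(\sigma,\rho)\ \text{ and }\ I/(\sigma,\rho)\ \text{ are $(2,0)$-connective.}
\end{equation}
The long exact sequence for multiplication by $\rho$ on $R/\sigma$ gives the stated bijectivity and surjectivity.

The class $\alpha_2^n$ lifts to $H_{2n}(G_n)$ and is nonzero in the homology of $T\otimes_RX$. So its image in $H_{2n}(G_n,G_{n-1})$ is not a multiple of $\rho$.
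\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $\ell$ be odd. Suppose $r\geq2$ and $D_n=0$ for $1\leq n<r$. This holds for $r=2$, since $\bb R^\times\otimes k=0$. Then $\cc P_n=0$ for $n<r$, and $\cc P_r=D_r$.

By Lemma~\ref{lem:C}, $\overline C$ is $(2,1)$-connective in ranks less than $r$, and $(2,0)$-connective in all ranks. So it is $(2-1/r,1)$-connective. Since $N\otimes_RR/\sigma\simeq k$, Lemma~\ref{lem:module} gives
\begin{equation}\label{eq:r}
H_d(G_n,G_{n-1})=0\qquad\text{for }d<(2-1/r)n.
\end{equation}
It remains to show that $\cc P_2=\cc P_3=0$, so that we may take $r=4$.

In ranks less than $r$, Lemma~\ref{lem:module} applies with $\lambda=2$. So in rank $r$, the quotients \eqref{eq:filtration} with $i>0$ have no homology below degree $2r$. This gives isomorphisms
$$
H_{2r-1}(G_r,G_{r-1})\cong H_{r,2r}(C)\cong\cc P_r.
$$
As $2r<(2-1/r)(r+1)$, \eqref{eq:r} shows that $H_{2r-1}(G_r)$ is stable. By Suslin's theorem it equals $H_{2r-1}(BO)$, which is zero. The boundary map therefore gives an injection
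\begin{equation}\label{eq:inject}
\cc P_r\hookrightarrow H_{2r-2}(G_{r-1}).
\end{equation}
For $r=2$ the target is zero, so $\cc P_2=0$.

Now take $r=3$. Inverse transposition $\iota$ commutes strictly with block sums and fixes permutation matrices. It thus acts on all the constructions above, and \eqref{eq:inject} is $\iota$-equivariant.

The action on $H_4(G_2)$ is trivial. Indeed, $\SL_2(\bb R)\times\bb R_{>0}$ has index two in $G_2$, so $H_*(\SL_2(\bb R))$ surjects onto $H_*(G_2)$, and $\iota$ is inner on $\SL_2(\bb R)$.

On the bisimplicial set in Lemma~\ref{lem:double}, $\iota$ takes a decomposition to its dual. Compose it with the reversal of both simplicial directions. That reversal is induced by a self-map of $S^2$ of degree one, so it acts trivially on homology. The composite is compatible with passing to annihilators in both factors of $\cc D(V)\wedge\cc D(V)$. The orientation signs of the two factors cancel, so on $\St\otimes\St$ it replaces both flags by their annihilators. By the definition of $s$, this is the map $\rev\circ\,\delta$.

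Hence $\iota=-1$ on $\cc P_3$, by Lemma~\ref{lem:sign}. Since $\ell$ is odd, \eqref{eq:inject} forces $\cc P_3=0$.
\end{proof}

Let $J_{n,d}$ be the kernel of $H_d(BG_n)\to H_d(BG_n^{\tp})$. By \cite{Su1,Su2} it vanishes for $d\leq n$. The next lemma locates a first failure of Milnor's conjecture at the prime $2$.

\begin{lem}\label{lem:first}
Let $\ell=2$ and suppose $J\neq0$. Let $j$ be minimal such that $J_{n,n+j}\neq0$ for some $n$, and let $n$ be minimal for this $j$. Then $2\leq n\leq j-1$.
\end{lem}

\begin{proof}
Since $R(1)\simeq T(1)$, we have $n\geq2$. The map $R\to T$ is surjective on homology, so $J$ is the homology of its fibre $I$. Choose $0\neq x\in J_{n,n+j}$. By the minimality of $j$ we have $\sigma x=0$. Hence $x=\partial y$ for some $y\in H_{n+1,n+j+1}(I/\sigma)$, where $\partial$ is the boundary map.

Suppose $j\leq n$. Then $n+j+1<2(n+1)$, so \eqref{eq:slope} gives $y=\rho y'$ for some $y'$. Thus $x=\rho\,\partial y'$ with $\partial y'\in J_{n-1,n-1+j}$. This group is zero by the minimality of $n$, a contradiction.
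\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:milnor}]
For $\ell=2$, Lemma~\ref{lem:first} gives $J_{n,d}=0$ for $d\leq n+2$.

For odd $\ell$, Theorem~\ref{thm:odd} shows that $H_d(G_n)$ is stable if $d+1<7(n+1)/4$, that is, if $4d\leq7n+2$. By Suslin's theorem, $J_{n,d}=0$ in this range. The range contains all $d\leq n+2$ when $n\geq2$, and $J_{1,d}=0$ for all $d$.

Let $d_0$ be the bound asserted for $m$. Together with Milnor's surjectivity theorem, the above shows that the pair $(BG_n^{\tp},BG_n)$ has no $\bb F_\ell$-homology in degrees at most $d_0+1$, for each prime $\ell$ dividing $m$. By the coefficient sequences the same holds for $\bb Z/m$, and the theorem follows.
\end{proof}

\section{Further consequences}\label{sec:further}

We first pass to the other groups with the same Lie algebra as $\SL_n(\bb R)$.

\begin{cor}
Let $G^{\tp}$ be a connected Lie group with Lie algebra $\mathfrak{sl}_n(\bb R)$. Suppose that $m$ is a power of $2$, or that $n$ is odd. Then \eqref{eq:milnor} is an isomorphism in the ranges of Theorem~\ref{thm:milnor}.
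\end{cor}

\begin{proof}
The homotopy fibre $\overline BG$ of $BG\to BG^{\tp}$ depends only on the Lie algebra \cite{Mi}. Since $\overline B\bb R$ is $k$-acyclic, $\overline BG$ has the same homology as $\overline BG_n$.

Let $\ell$ divide $m$, and let $q$ be the least degree, if there is one, in which $\overline BG_n$ has nonzero reduced homology. By the Serre spectral sequence and Milnor's surjectivity theorem, the coinvariants of $H_q(\overline BG_n)$ under $\pi_0G_n^{\tp}=\bb Z/2$ inject into $J_{n,q}$. For $\ell=2$ these coinvariants are nonzero. For odd $n$ they are also nonzero, because $G_n=\SL_n(\bb R)\times\bb R^\times$ and the action is trivial.

So $\overline BG$ is $k$-acyclic in the range of Theorem~\ref{thm:milnor}. The Serre spectral sequence for $G$ gives the result.
\end{proof}

Lemma~\ref{lem:first} also shows that any progress in small rank propagates to all ranks.

\begin{cor}
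If Milnor's conjecture with $\bb F_2$-coefficients holds for $\GL_i(\bb R)$ for all $i\leq r$, then it holds for every $\GL_n(\bb R)$ in degrees at most $n+r+1$.
\end{cor}

\begin{proof}
In Lemma~\ref{lem:first} we must have $n\geq r+1$, and so $j\geq r+2$.
\end{proof}

\begin{rem}
For odd $\ell$, Milnor's conjecture predicts the range $d<2n$ in Theorem~\ref{thm:odd}. By \eqref{eq:r}, this would follow from the vanishing of all $D_n$. The proof of Theorem~\ref{thm:two} does not give this vanishing. It uses that $t^2-a^2$ splits over $\bb R$, which fails for $t^\ell-a^\ell$ when $a\neq0$.
\end{rem}

\end{document}
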